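\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ug}{\underline{g}}
\newcommand{\og}{\bar{g}}
\newcommand{\uv}{\underline{v}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf Step #1}:}

\title{An Elementary Proof of the Equality of Solutions of Min-Max and
Max-Min Systems with Interconnected Bilateral Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum switching game gives rise to two systems of variational
inequalities, one of min-max type and one of max-min type. Djehiche,
Hamad\`ene, Morlais and Zhao proved, by estimates on penalized reflected
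BSDEs, that their viscosity solutions are equal under additional assumptions,
including smoothness of the switching costs of one player. We obtain this
equality from a finite argument on the modes, carried out at a fixed point of
time and space. The proof uses no probability and no approximation scheme, and
it needs none of the additional assumptions.
\end{abstract}

\section{Introduction}

This paper concerns two systems of partial differential equations for an
unknown family $\vec v=(v^{ij})_{(i,j)\in\Gamma^1\times\Gamma^2}$ of functions
on $[0,T]\times\R^m$. They are the min-max system
\begin{equation}\label{minmax}
\left\{\begin{array}{l}
\min\Big\{v^{ij}-L^{ij}(\vec v)\,;\ \max\big\{v^{ij}-U^{ij}(\vec v)\,;\\[2pt]
\qquad\qquad -\partial_tv^{ij}-\mathcal L v^{ij}
-f^{ij}(t,x,\vec v,\sigma^\top D_xv^{ij})\big\}\Big\}=0,\\[2pt]
v^{ij}(T,x)=h^{ij}(x),
\end{array}\right.
\end{equation}
and the max-min system
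\begin{equation}\label{maxmin}
\left\{\begin{array}{l}
\max\Big\{v^{ij}-U^{ij}(\vec v)\,;\ \min\big\{v^{ij}-L^{ij}(\vec v)\,;\\[2pt]
\qquad\qquad -\partial_tv^{ij}-\mathcal L v^{ij}
-f^{ij}(t,x,\vec v,\sigma^\top D_xv^{ij})\big\}\Big\}=0,\\[2pt]
v^{ij}(T,x)=h^{ij}(x).
\end{array}\right.
\end{equation}
Here:

\smallskip\noindent
(i) $\Gamma^1$ and $\Gamma^2$ are the finite sets of modes of the two players;

\noindent
(ii) the obstacles are built from the unknown and from the switching costs
$\ug_{ik}(t,x)$, $\og_{jl}(t,x)$ by
\begin{equation}\label{obstacles}
L^{ij}(\vec v)=\max_{k\in\Gamma^1,\,k\ne i}\{v^{kj}-\ug_{ik}\},\qquad
U^{ij}(\vec v)=\min_{l\in\Gamma^2,\,l\ne j}\{v^{il}+\og_{jl}\};
\end{equation}
(iii) $\mathcal L\phi=\frac12\mathrm{Tr}[\sigma\sigma^\top D^2_{xx}\phi]
+b^\top D_x\phi$ is the generator of a diffusion.

\medskip
Such systems are the Isaacs equations of zero-sum switching games; see Yong
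\cite{Y}, Ishii and Koike \cite{IK}, and Tang and Hou \cite{TH}. In the dynamic
programming approach, one uses the definition of a value function to show that
it lies between its obstacles and solves both systems (see e.g.\
\cite[Section 2]{SD}). A solution of \eqref{minmax} alone comes with no such
information, since the equation does not visibly impose the upper obstacle at
points where the lower one is reached.

Djehiche, Hamad\`ene and Morlais \cite{DHM} proved, under Assumptions
(H0)--(H4) below, that \eqref{minmax} and \eqref{maxmin} each have exactly one
continuous viscosity solution of polynomial growth. These are denoted by
$(\bar v^{ij})$ and $(\uv^{ij})$ respectively, and their equality was left open
there. The main theorem of Djehiche, Hamad\`ene, Morlais and Zhao \cite{DHMZ}
(Theorem 3.2 of the arXiv version) establishes it under a further assumption
(H5). This requires the costs $\og_{jl}$ to be $\mathcal C^{1,2}$, to have space
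derivatives of polynomial growth and to satisfy a strict triangle inequality,
and it requires $|f^{ij}(t,x,\vec y,z)|\le C(1+|x|^p)$ for all $(\vec y,z)$.

The proof in \cite{DHMZ} approximates $(\bar v^{ij})$ by penalized reflected
backward stochastic differential equations (BSDEs), represents these by
switching problems, and bounds the penalty term through the It\^o--Tanaka
formula. This shows that the obstacles are ordered, after which a theorem of
Hamad\`ene and Hassani \cite{HH} on doubly reflected BSDEs and the uniqueness
result of \cite{DHM} give the equality. In later work, Hamad\`ene and Mu
\cite{HM} solve the associated systems of BSDEs when the costs are It\^o
processes, and Hamad\`ene, Martyr and Moriarty \cite{HMM} relate their
solutions to the value of the game.

Our objective is a short proof that $\bar v^{ij}=\uv^{ij}$ under (H0)--(H4)
alone. We keep the plan of \cite{DHMZ}, which is to order the obstacles and
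then appeal to uniqueness, but we derive the ordering directly from
\eqref{obstacles}. If the upper constraint fails in a mode $(i,j)$, then
\eqref{minmax} forces the lower constraint to be an equality, attained at some
mode $(k,j)$. The key observation is that the upper constraint then fails at
$(k,j)$ too. Repeating this produces a loop of zero cost for the first player,
which (H4) forbids.

Following active constraints until a loop appears is a classical device in
comparison proofs for switching systems (see \cite{IK,DHM}). The cancellation
of the first player's costs between two modes of the second player is also used
in Step 2 of the proof in \cite{DHMZ}, there along whole switching strategies.
We are not aware of an earlier use of these two ideas, pointwise, to order the
obstacles.

Section 2 contains the assumptions and the definition of a solution. The
equality is proved in Section 3, and Section 4 concludes. An example in the
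Appendix, which the proof does not use, shows that the equality can fail if a
player's costs depend on the opponent's mode.

\section{Notations and preliminary results}

Fix $T>0$ and integers $m,d\ge1$. Put $\Gamma=\Gamma^1\times\Gamma^2$ and
$Q=[0,T]\times\R^m$. If one player has a single mode, then
\eqref{minmax} and \eqref{maxmin} are the same system, with the conventions
$\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. We therefore suppose that
each player has at least two modes. The data are functions
\[
b:Q\to\R^m,\quad \sigma:Q\to\R^{m\times d},\quad
f^{ij}:Q\times\R^\Gamma\times\R^d\to\R,\quad
\ug_{ik},\og_{jl}:Q\to\R,\quad h^{ij}:\R^m\to\R,
\]
with $\ug_{ii}=\og_{jj}=0$. We write $\Pi_g$ for the class of functions whose
absolute value is at most $C(1+|x|^\gamma)$ for some $C,\gamma\ge0$. The
standing assumptions of \cite{DHM,DHMZ} are the following.

\begin{enumerate}
\item[\bf(H0)] $b$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly
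in $t$.
\item[\bf(H1)] $f^{ij}$ is continuous in $(t,x)$ uniformly in $(\vec y,z)$,
Lipschitz in $(\vec y,z)$ uniformly in $(t,x)$, and
$f^{ij}(\cdot,\cdot,0,0)\in\Pi_g$.
\item[\bf(H2)] $f^{ij}$ is non-decreasing in $y^{kl}$ whenever $(k,l)\ne(i,j)$.
\item[\bf(H3)] $h^{ij}$ is continuous, lies in $\Pi_g$, and satisfies
$h^{kj}-\ug_{ik}(T,\cdot)\le h^{ij}\le h^{il}+\og_{jl}(T,\cdot)$ for all
$k\ne i$ and $l\ne j$.
\item[\bf(H4)] The costs are non-negative, continuous and in $\Pi_g$, and no
loop is free. That is, let $(i_1,j_1),\dots,(i_N,j_N)$ be $N\ge2$ distinct
elements of $\Gamma$, put $(i_{N+1},j_{N+1})=(i_1,j_1)$, and suppose that
$i_{q+1}=i_q$ or $j_{q+1}=j_q$ for each $q$. Then
$\sum_{q=1}^N(\og_{j_qj_{q+1}}-\ug_{i_qi_{q+1}})$ vanishes nowhere on $Q$.
\end{enumerate}

Applying (H4) to loops in which only one player moves, we get, at every point
of $Q$ and for every $N\ge2$,
\begin{align}
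\ug_{i_1i_2}+\dots+\ug_{i_{N-1}i_N}+\ug_{i_Ni_1}&>0
\quad\text{for all distinct } i_1,\dots,i_N\in\Gamma^1,\label{loop1}\\
\og_{j_1j_2}+\dots+\og_{j_{N-1}j_N}+\og_{j_Nj_1}&>0
\quad\text{for all distinct } j_1,\dots,j_N\in\Gamma^2.\label{loop2}
\end{align}

For a continuous $u:Q\to\R$, the superjet $J^+u(t,x)$ is the set of triples
$(p,\xi,M)$, with $p\in\R$, $\xi\in\R^m$ and $M$ a symmetric matrix, such that
\[
u(s,y)\le u(t,x)+p(s-t)+\xi^\top(y-x)+\tfrac12(y-x)^\top M(y-x)
+o(|s-t|+|y-x|^2)
\]
as $(s,y)\to(t,x)$ in $Q$. The subjet is $J^-u=-J^+(-u)$. Given a continuous
$\vec v:Q\to\R^\Gamma$, we abbreviate the three terms of the systems by
\[
A^{ij}=v^{ij}-L^{ij}(\vec v),\qquad B^{ij}=v^{ij}-U^{ij}(\vec v),
\]
\[
F^{ij}=-p-b^\top\xi-\tfrac12\mathrm{Tr}[\sigma\sigma^\top M]
-f^{ij}(t,x,\vec v(t,x),\sigma^\top\xi).
\]
Only $F^{ij}$ involves $(p,\xi,M)$. The terms $A^{ij}$ and $B^{ij}$ are
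continuous functions of $(t,x)$.

\begin{defn}\label{visc}
A continuous $\vec v:Q\to\R^\Gamma$ is a viscosity solution of \eqref{minmax}
if, for every $(i,j)\in\Gamma$, we have $v^{ij}(T,\cdot)=h^{ij}$ and, at every
$(t,x)\in[0,T)\times\R^m$,
\[
\min\{A^{ij};\max\{B^{ij};F^{ij}\}\}\quad
\begin{cases}
\le0&\text{for all }(p,\xi,M)\in J^+v^{ij}(t,x),\\
\ge0&\text{for all }(p,\xi,M)\in J^-v^{ij}(t,x).
\end{cases}
\]
For \eqref{maxmin}, the left-hand side is replaced by
$\max\{B^{ij};\min\{A^{ij};F^{ij}\}\}$.
\end{defn}

For continuous functions this is the notion used in \cite{DHM}. It can
equivalently be phrased with limiting jets or with test functions, and the
proof below applies to either version. The functions to be compared are defined
by the following theorem, which is the only result we quote.

\begin{thm}[\cite{DHM}, Theorems 5.4 and 5.5]\label{dhm}
Assume (H0)--(H4). Among continuous functions with components in $\Pi_g$,
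system \eqref{minmax} has exactly one viscosity solution
$(\bar v^{ij})_{(i,j)\in\Gamma}$, and system \eqref{maxmin} has exactly one
viscosity solution $(\uv^{ij})_{(i,j)\in\Gamma}$.
\end{thm}

\section{Equality of the min-max and max-min solutions}

\begin{thm}\label{main}
Assume (H0)--(H4). Then $\bar v^{ij}=\uv^{ij}$ on $Q$ for every
$(i,j)\in\Gamma$.
\end{thm}

\noindent{\bf Proof.}
Let $\vec v$ be any continuous viscosity solution of \eqref{minmax}. We show in
three steps that it also solves \eqref{maxmin}.

\step{1} For every $(i,j)\in\Gamma$, at every point of $Q$,
\begin{equation}\label{pointwise}
A^{ij}\ge0\qquad\text{and}\qquad \min\{A^{ij};B^{ij}\}\le0.
\end{equation}

Indeed, whatever the value of $F^{ij}$,
\[
\min\{A^{ij};B^{ij}\}\le\min\{A^{ij};\max\{B^{ij};F^{ij}\}\}\le A^{ij}.
\]
So, for $t<T$, Definition \ref{visc} gives the first inequality of
\eqref{pointwise} wherever $J^-v^{ij}\ne\emptyset$, and the second wherever
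$J^+v^{ij}\neq\emptyset$. Since $A^{ij}$ and $B^{ij}$ are continuous, it is
enough that each of these two sets of points be dense in $Q$.

This is a standard property of any continuous function $u$ (see \cite{CIL}),
and we recall why. Take a closed ball in $(0,T)\times\R^m$ with centre
$(t_0,x_0)$, and let $\phi=n(|t-t_0|^2+|x-x_0|^2)$. For $n$ large, $u-\phi$ is
greater at the centre than anywhere on the boundary. Its maximum over the ball
is thus attained at an interior point, and there
$(\partial_t\phi,D_x\phi,D^2_{xx}\phi)\in J^+u$. For subjets, replace $u$ by
$-u$.

\step{2} For every $(i,j)\in\Gamma$, at every point of $Q$, we have
$B^{ij}\le0$.

\smallskip
Fix a point of $Q$ and evaluate all functions there. Fix $j\ne l$ in
$\Gamma^2$. We have to prove that the set
\[
I=\{i\in\Gamma^1:\ v^{ij}-v^{il}>\og_{jl}\}
\]
is empty. Let $i\in I$. Then $B^{ij}>0$, so \eqref{pointwise} forces
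$A^{ij}=0$. Hence there is $k\ne i$ such that
\begin{equation}\label{active}
v^{ij}=v^{kj}-\ug_{ik}.
\end{equation}
By \eqref{pointwise} we also have $A^{il}\ge0$, so for the same $k$,
\[
v^{il}\ge v^{kl}-\ug_{ik}.
\]
When we subtract, the cost $\ug_{ik}$ cancels and we get
\[
v^{kj}-v^{kl}\ge v^{ij}-v^{il}>\og_{jl},
\]
that is, $k\in I$.

Thus every $i\in I$ has a successor $k\in I\setminus\{i\}$ satisfying
\eqref{active}. If the finite set $I$ were not empty, following successors
would lead to a cycle $i_1,\dots,i_N,i_{N+1}=i_1$ of $N\ge2$ distinct modes.
Summing \eqref{active} along this cycle gives
\[
\sum_{q=1}^N\ug_{i_qi_{q+1}}=\sum_{q=1}^N\big(v^{i_{q+1}j}-v^{i_qj}\big)=0,
\]
which contradicts \eqref{loop1}. So $I=\emptyset$.

\step{3} Conclusion.

\smallskip
By Steps 1 and 2, $B^{ij}\le0\le A^{ij}$ on $Q$. As the minimum distributes
over the maximum, for every real number $F$,
\begin{equation}\label{swap}
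\min\{A^{ij};\max\{B^{ij};F\}\}
=\max\big\{\min\{A^{ij};B^{ij}\};\min\{A^{ij};F\}\big\}
=\max\{B^{ij};\min\{A^{ij};F\}\}.
\end{equation}
The conditions that Definition \ref{visc} puts on $\vec v$ are therefore the
same for the two systems, and $\vec v$ solves \eqref{maxmin}. In particular
$(\bar v^{ij})$ is a continuous viscosity solution of \eqref{maxmin} with
components in $\Pi_g$. By Theorem \ref{dhm} the only such solution is
$(\uv^{ij})$. \qed

\medskip
Until its last two sentences, the proof used only the continuity of the costs
and \eqref{loop1}. With its mirror image it gives the following statement,
which relies on no existence or uniqueness theory.

\begin{prop}\label{equiv}
Let the switching costs be continuous and satisfy \eqref{loop1} and
\eqref{loop2}, and let $b$, $\sigma$, $f^{ij}$, $h^{ij}$ be arbitrary. Then
\eqref{minmax} and \eqref{maxmin} have the same continuous viscosity solutions.
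Each of them satisfies $L^{ij}(\vec v)\le v^{ij}\le U^{ij}(\vec v)$ on $Q$ for
all $(i,j)\in\Gamma$.
\end{prop}

\noindent{\bf Proof.}
Solutions of \eqref{minmax} were treated above. Let $\vec v$ be a continuous
solution of \eqref{maxmin}. Since
\[
B^{ij}\le\max\{B^{ij};\min\{A^{ij};F^{ij}\}\}\le\max\{A^{ij};B^{ij}\},
\]
the argument of Step 1 gives $B^{ij}\le0\le\max\{A^{ij};B^{ij}\}$ on $Q$. Now
exchange the two players, together with their costs, and put $w^{ji}=-v^{ij}$.
The pair $(A^{ij},B^{ij})$ becomes $(-B^{ij},-A^{ij})$, so $\vec w$ satisfies
\eqref{pointwise}. Step 2, with \eqref{loop2} in place of \eqref{loop1}, yields
$-A^{ij}\le0$. Hence \eqref{swap} holds, and $\vec v$ solves \eqref{minmax}.
\qed

\begin{rem}\label{structure}
Step 2 uses the form of the obstacles \eqref{obstacles} twice: the cost
$\ug_{ik}$ is the same whether the second player is in mode $j$ or $l$, and the
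cost $\og_{jl}$ is the same whether the first player is in mode $i$ or $k$. The
Appendix shows that without this structure Proposition \ref{equiv} fails, even
for costs that are constant in $(t,x)$.
\end{rem}

\section{Conclusion}

The min-max and max-min solutions coincide under the same assumptions
(H0)--(H4) that give their existence and uniqueness. This contains the equality
theorem of \cite{DHMZ}, and it answers the question of \cite{DHM} in the
generality in which it was asked. In \cite{DHMZ}, Assumption (H5) also serves
to construct the increasing processes of the associated system of doubly
reflected BSDEs. That is a separate result, and we make no claim about removing
(H5) from it.

\section{Appendix}

\noindent{\bf An example with costs depending on the opponent's mode}

\medskip
Let $\Gamma^1=\Gamma^2=\{1,2\}$, $T=4$, $b=0$, $\sigma=0$, $h^{ij}=0$,
$f^{1j}=0$ and $f^{2j}=1$. A switch of the second player costs $2$. A switch of
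the first player costs $1$ if $j=1$, and $5$ if $j=2$. The signed costs of the
loops are $-2$, $-10$ and $4$, so no loop is free. With $s=T-t$, consider
\[
v^{11}=w(s),\qquad v^{12}=0,\qquad v^{21}=v^{22}=s,
\]
where $w$ is continuous and piecewise linear, and $0\le w(s)\le s$.

For such functions, $p$ is at least the right derivative in $t$ on a superjet,
and at most that derivative on a subjet. Both left-hand sides in Definition
\ref{visc} are non-increasing in $p$. It thus suffices to verify the equations
for $0<s\le4$ using right derivatives in $t$, that is, left derivatives in $s$.

For $(i,j)\ne(1,1)$ we have $B^{ij}<0<A^{ij}$ and $F^{ij}=0$, so both equations
hold. For the remaining mode,
\[
A^{11}=w(s)-s+1,\qquad B^{11}=w(s)-2,\qquad F^{11}=w'(s-).
\]
Take first $w(s)=(s-1)^+$. For $s\le1$ we have $B^{11}<0=F^{11}\le A^{11}$, and
for $s>1$ we have $A^{11}=0$ and $F^{11}=1$. So the min-max system is
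satisfied. The max-min system is not, since $B^{11}>0$ for $s>3$.

Take next $w(s)=\min\{(s-1)^+;2\}$. For $s\le3$ the three terms are as before,
with $B^{11}\le0$, and for $s>3$ we have $B^{11}=F^{11}=0$. So the max-min
system is satisfied. The min-max system is not, since $A^{11}<0$ for $s>3$.

\end{document}
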